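\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\IS}{\mathrm{IS}}
\newcommand{\MS}{\mathrm{MS}}
\newcommand{\bd}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\tE}{\widetilde{E}}
\newcommand{\bal}{\boldsymbol{\alpha}}
\newcommand{\bbe}{\boldsymbol{\beta}}

\title[Tropical polytopes and incompressible Seifert surfaces]
{Tropical polytopes and the classification of finite complexes of incompressible Seifert surfaces}
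\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K\subset S^3$ be a knot and let $\IS(K)$ be Kakimizu's complex, which records the incompressible Seifert surfaces of $K$ and which of them can be made disjoint. Pan, You, Zhou and Chen recently showed that $\IS(K)$ is contractible. We determine which finite complexes occur. They are exactly the tropical convex hulls of finite sets of integer points, with their standard triangulations, and each of them occurs for a hyperbolic knot. For an arbitrary knot, every finite set of vertices lies in a subcomplex of this kind, which gives a second proof of contractibility. It follows that every finite tree is the complex of a hyperbolic knot, and that every finite simplicial complex occurs, after barycentric subdivision, as the link of a vertex. We also answer a question of the same authors by exhibiting a vertex with infinitely many neighbours of smaller genus. The knots come from circle-valued Morse functions whose flow lines encode a given integer matrix, and their incompressible Seifert surfaces are listed in all genera.
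\end{abstract}

\maketitle

\section{Introduction}

\subsection{The problem}

Let $K\subset S^3$ be a knot with exterior $E$. Kakimizu \cite{Kak92} organised the incompressible Seifert surfaces of $K$ into a simplicial complex $\IS(K)$. A vertex is an isotopy class of such surfaces in $E$, and a simplex is a set of classes that can be realised disjointly. The classes of least genus span the subcomplex $\MS(K)$. He showed that both complexes are connected. Przytycki and Schultens \cite{PS12} showed that $\MS(K)$ is contractible, and listed the structure of the set of all incompressible Seifert surfaces among the questions left open. Pan, You, Zhou and Chen \cite{PYZC} then proved that $\IS(K)$ is contractible as well.

Contractibility determines the homotopy type of $\IS(K)$. It does not say which patterns of disjointness the Seifert surfaces of a knot can form. For $\MS(K)$ there is a good deal of information. It is a ball for special arborescent and prime special alternating links \cite{Sak94,BanAlt}. It consists of at most two top simplices for hyperbolic knots of genus one \cite{VS}. Its maximal simplices all have the same dimension \cite{AZ}. For $\IS(K)$ there are computations for two-bridge knots \cite{HT} and for prime knots of at most ten crossings \cite{Kak05}, and there is a product formula for connected sums \cite{BanSum}.

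The complex $\IS(K)$ can be infinite. It is finite whenever $E$ contains no closed essential surface \cite{Wil}. We ask which finite complexes arise, and we give a complete answer.

\subsection{Results}

Order $\Z^k$ coordinatewise and put $\one=(1,\dots,1)$.

\begin{dfn}[Tropical polytope]\label{dfn:trop}
For an integer $n\times k$ matrix $m$, let
\[
 T(m)=\bigl\{\,b\in\Z^k:\ \text{for some }a\in\Z^n,\ \ b_j=\min_i\,(a_i+m_{ij})\ \text{ for all }j\,\bigr\}.
\]
Let $X(m)$ be the simplicial complex with vertex set $T(m)/\Z\one$ whose simplices are the images of the chains $b^0<b^1<\dots<b^r<b^0+\one$ in $T(m)$. A \emph{tropical polytope} is a complex isomorphic to some $X(m)$.
\end{dfn}

The complex $X(m)$ is the standard triangulation \cite{JSY} of the tropical convex hull \cite{DS} of the rows of $m$ in $\R^k/\R\one$. It is finite, and it is contractible because tropically convex sets are \cite{DS}. For example, the $3\times3$ identity matrix gives a tripod.

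\begin{thmA}
Let $K\subset S^3$ be a knot. Every finite set of vertices of $\IS(K)$ lies in a full subcomplex which is a tropical polytope and whose $1$-skeleton is isometrically embedded.
\end{thmA}

A compact subset of $\IS(K)$ therefore lies in a contractible subcomplex, so Theorem~A implies \cite[Theorem~A]{PYZC}. The main result is the converse.

\begin{thmB}
For a finite simplicial complex $X$ the following are equivalent.
\begin{enumerate}
\item $X\cong\IS(K)$ for some knot $K\subset S^3$.
\item $X\cong\IS(K)$ for some hyperbolic knot $K\subset S^3$.
\item $X$ is a tropical polytope.
\end{enumerate}
\end{thmB}

No truncation by genus is involved: the knot in (2) has no incompressible Seifert surface, of any genus, besides those listed by $X$. We also compute the genera of these surfaces, in \eqref{eq:genus}.

Two special cases show how much freedom there is.

\begin{thmC}\leavevmode
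\begin{enumerate}
\item A finite complex is the link of a vertex in some $\IS(K)$ if and only if it is the order complex of $\Lambda\setminus\{\min\Lambda,\max\Lambda\}$ for a finite lattice $\Lambda$. In particular the barycentric subdivision of every finite simplicial complex is such a link.
\item A finite graph is isomorphic to some $\IS(K)$ if and only if it is a tree.
\end{enumerate}
In both cases $K$ can be taken hyperbolic.
\end{thmC}

Thus links in $\IS(K)$ take every finite homotopy type, and the theorem of Agol and Zhang on maximal simplices does not extend from $\MS(K)$ to $\IS(K)$.

The first open question of \cite{PYZC} is whether $\IS(K)$ satisfies their condition \textup{(F)}, which amounts to each vertex having only finitely many neighbours of smaller genus. The answer is no.

\begin{thmD}
There is a knot $K$ for which some vertex of $\IS(K)$ has infinitely many neighbours of smaller genus.
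\end{thmD}

\subsection{Where the classification sits}

\emph{The exchange lemma.} Cutting and pasting in the infinite cyclic cover, followed by compression, goes back to \cite{Kak92}. Clause (b) of the exchange lemma of \cite{PYZC} says that for surfaces at distance two the outcome is disjoint from every common neighbour. Proposition~\ref{prop:meet} is the version of this for an arbitrary pair, proved with product regions instead of minimal surfaces. For surfaces of least genus, the ordering comes from \cite{PS12}, and its lattice properties were used by Haettel \cite[\S9.7]{Hae}.

\emph{Tropical convexity.} The tight pairs of \S\ref{sec:trop} express the duality between rows and columns found by Develin and Sturmfels \cite{DS}. It is a periodic form of the description of a finite lattice by a binary relation \cite{GW}.

\emph{Heegaard diagrams.} We use circular handle decompositions as in \cite{MG}. Our surfaces are weak reductions, in the sense of Casson and Gordon \cite{CG}, of a Heegaard surface. Product discs were used to list Seifert surfaces by Kobayashi \cite{Kob} and Kakimizu \cite{Kak05}. Our incompressibility test resembles the adequacy test for state surfaces \cite{Oza}. Placing a surgery link on a surface by Hopf plumbing is a technique of Harer \cite{Har}. Removing tori by one further plumbing is modelled on an argument of Colin and Honda \cite{CH} for open books.

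\subsection{The shape of the argument}

The lifts of incompressible Seifert surfaces to the infinite cyclic cover are partially ordered by height, and any two have a greatest lower bound. With this operation as the minimum, and the deck transformation as adding $1$, they form a min-plus module. This gives Theorem~A.

For the converse, we build a knot exterior with a circle-valued Morse function having one critical point of index $1$ for each row of $m$ and one of index $2$ for each column. Three flow lines join the $i$th point of index $1$ to the $j$th point of index $2$, each going $m_{ij}$ times around the circle. Any other connecting flow line is much longer. A surface transverse to the flow is described by integer vectors $a$ and $b$ which record the critical points below it. It has no evident compression exactly when $b$ is a point of $T(m)$ and $a$ is its dual vector.

The difficulty is to exclude all other surfaces. We arrange that the curves of the relevant Heegaard diagrams do not separate the Heegaard surface. The complement of each listed surface is then a union of balls glued along squares and bigons, and an incompressible surface of any genus is determined by one binary choice in each square. Finally, the flow can be altered freely away from the short flow lines. We use this to make the ambient manifold $S^3$ and the knot hyperbolic.

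\subsection*{Organisation}

\S\ref{sec:inputs} states the cited inputs and \S\ref{sec:trop} contains the combinatorics. \S\ref{sec:meet} constructs the meet. \S\ref{sec:diagrams} classifies surfaces in the pieces from which \S\ref{sec:real} builds the knots; these two sections contain the main work. Theorems A--D are deduced in \S\ref{sec:appl}. No result of \cite{PYZC} is used in the proofs.

\subsection{Open questions}

\begin{itemize}
\item Which infinite complexes occur? Theorem~A restricts them, but we do not have a characterisation.
\item Which tropical polytopes occur in a given genus, or for knots with no closed essential surface? Our construction controls neither property.
\end{itemize}

\section{Geometric inputs}\label{sec:inputs}

\subsection{Levels}

Let $K$ be non-trivial, let $\tE$ be the infinite cyclic cover of $E$, and let $\tau$ be the deck transformation which moves the annulus $\bd\tE=S^1\times\R$ upwards. Consider a compact connected oriented surface, properly embedded in $\tE$, whose boundary is one circle $S^1\times\{t\}$. Since $H_2(\tE)=0$ \cite{Mil}, it is homologous to a lifted Seifert surface. It therefore divides $\tE$ into a \emph{lower} and an \emph{upper side}. We call it a \emph{level} if it is incompressible. The region between two disjoint levels is a \emph{slab}.

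For isotopy classes $x,y$ of levels, write $x\le y$ if they have disjoint representatives with that of $x$ on the lower side of that of $y$. By compactness, $x\le\tau^ky$ for all large $k$.

\subsection{The cited statements}

Transverse surfaces are taken with disjoint boundaries. A \emph{product region} between transverse levels $F$ and $F'$ is the closure of a component of $\tE\setminus(F\cup F')$ of the form $P\times I$, with $P\times\{0\}\subset F$ and $P\times\{1\}\subset F'$, where each component of $\bd P\times I$ either lies in $\bd\tE$ or is pinched to a curve of $F\cap F'$.

\begin{itemize}
\item[(W1)] Disjoint isotopic levels cobound a product. A connected incompressible surface in $P\times I$, whose boundary consists of curves in $P\times\{1\}$ and horizontal curves in $\bd P\times I$, is parallel into $(P\times\{1\})\cup(\bd P\times I)$ \cite[\S\S3, 5]{Wal}.
\item[(W2)] Two transverse levels which meet, but can be isotoped apart, bound a product region \cite[Proposition~4.8(2)]{Sak94}; see also \cite[\S3]{PS12}.
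\item[(W3)] Properly homotopic incompressible Seifert surfaces are isotopic \cite[\S5]{Wal}.
\end{itemize}

By (W1), $\le$ is a partial order. If $K$ is fibred then $\tE$ is a product, all levels are isotopic, and $\IS(K)$ is a point. Conversely, if $\tau^kx=x$ for some $k\ne0$, then $\tE$ is a product by (W1), and $K$ is fibred by Stallings' theorem \cite{Sta}.

We also use two standard operations on a Seifert surface $S$ for a link in a closed oriented manifold $Y$. View the exterior as a manifold $W$ with two copies of $S$ in its boundary, glued by a map $f$. Write $t_\gamma$ for a Dehn twist of either sign.

\begin{itemize}
\item[(H1)] Plumbing a Hopf band along a proper arc $\delta\subset S$ gives a new link in the same manifold $Y$. It adds a band to $S$ at the ends of $\delta$, adds $(\text{band})\times I$ to $W$, and replaces $f$ by $t_\gamma f$. Here $\gamma$ is the union of $\delta$ and the core of the band \cite{Gab,Har}.
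\item[(H2)] Surgery on a curve $\gamma\subset S$, with framing $\pm1$ relative to $S$, replaces $f$ by $t_\gamma f$. Every closed oriented $3$-manifold contains a framed link on which surgery gives $S^3$ \cite{Lic}.
\end{itemize}

\section{Tropical polytopes}\label{sec:trop}

\begin{dfn}
A \emph{periodic semilattice} is a non-empty poset $L$ in which any two elements have a meet, together with an automorphism $\tau$ such that $x<\tau x$ for all $x$, and such that any $x,y$ satisfy $x\le\tau^ky$ for some $k$. The complex $X(L)$ has the $\tau$-orbits as vertices. Its simplices are the images of the chains $x_0<\dots<x_r<\tau x_0$.
\end{dfn}

The link of the orbit of $x$ is the order complex of the open interval $(x,\tau x)$. The set $T(m)$, with $\tau b=b+\one$, is a periodic semilattice whose meet is the coordinatewise minimum, and its complex is $X(m)$.

\begin{lem}[Paths]\label{lem:path}
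For $x,y\in L$ put $z_i=x\wedge\tau^iy$. Then $z_i\le z_{i+1}\le\tau z_i$, with $z_i=\tau^iy$ for $i\ll0$ and $z_i=x$ for $i\gg0$. The distance in $X(L)$ between the orbits of $x$ and $y$ is the least value of $l-k$ such that $\tau^ky\le x\le\tau^ly$.
\end{lem}

\begin{proof}
We have $z_{i+1}\le\tau x\wedge\tau^{i+1}y=\tau z_i$, and the remaining claims about $z_i$ are immediate. If $\tau^ky\le x\le\tau^ly$, then $z_k,\dots,z_l$ project to a path between the two orbits. Conversely, a path of length $d$ lifts to a sequence $y=y_0,\dots,y_d$ with $y_i\le y_{i+1}\le\tau y_i$. Then $y\le y_d\le\tau^dy$, and $y_d$ is a translate of $x$.
\end{proof}

\begin{prop}[Hulls]\label{prop:hull}
Let $v_1,\dots,v_n\in L$, and let $H$ be the set of all meets $\bigwedge_i\tau^{a_i}v_i$ with $a\in\Z^n$. Then $H$ is isomorphic to some $T(m)$ as a periodic semilattice. The complex $X(H)$ is a full subcomplex of $X(L)$ with isometrically embedded $1$-skeleton.
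\end{prop}

\begin{proof}
Choose $c\ge0$ with $v_i\le\tau^cv_j$ for all $i,j$. Replacing each $a_i$ by $\min\{a_i,\,c+\min_ja_j\}$ does not change the meet. So $H$ has finitely many orbits; let $y_1,\dots,y_k$ represent them. Define $g\colon H\to\Z^k$ by
\[
 g_j(x)=\max\{t:\tau^ty_j\le x\}.
\]
This map preserves the order, takes meets to minima, and satisfies $g(\tau x)=g(x)+\one$. If $x=\tau^ty_j$ then $g_j(x)=t$, so $g(x)\le g(x')$ implies $x\le x'$. Hence $g$ is an isomorphism onto $T(m)$, where $m$ has rows $g(v_i)$. Simplices are defined by the order alone, and so are distances by Lemma~\ref{lem:path}. This gives the last assertion.
\end{proof}

Call $(a,b)\in\Z^n\times\Z^k$ \emph{admissible} if $b_j\le a_i+m_{ij}$ for all $i,j$. Call it \emph{tight} if, in addition, equality holds at least once for each $i$ and at least once for each $j$.

\begin{lem}[Tight pairs]\label{lem:tight}
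The map $(a,b)\mapsto b$ is a bijection from the tight pairs to $T(m)$, and its inverse preserves the order. Without changing the isomorphism type of $T(m)$, we may assume that $m$ is square and non-negative, with a zero in every row and every column. If $\mu$ is then its largest entry, all coordinates of a tight pair lie in an interval of length $2\mu$.
\end{lem}

\begin{proof}
In a tight pair, $b_j=\min_i(a_i+m_{ij})$ and $a_i=\max_j(b_j-m_{ij})$. Given $b\in T(m)$, arising from $a'$ say, define $a$ by the second formula. Then $(a,b)$ is admissible and $a\le a'$, so the first formula holds too. This proves the first sentence.

Repeating rows or columns makes $m$ square. For a tight pair $(a,b)$, replacing $m_{ij}$ by $a_i+m_{ij}-b_j$ translates $T(m)$ and gives the required normal form. The two formulas now show that the $b_j$ of a tight pair differ by at most $\mu$, and that each $a_i$ lies at most $\mu$ below some $b_j$.
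\end{proof}

\section{The Kakimizu complex and the meet construction}\label{sec:meet}

In this section $K$ is non-trivial and not fibred.

\begin{lem}[Avoiding two levels at once]\label{lem:two}
Let $F,F'$ be non-isotopic transverse levels which bound no product region. Let $Z$ be a level, isotopic to neither, which can be isotoped off $F$ and can be isotoped off $F'$. Then $Z$ can be isotoped off $F\cup F'$.
\end{lem}

\begin{proof}
The curves of $F\cap F'$ are essential in both surfaces, since otherwise there would be a product region over a disc. Among the positions of $Z$ disjoint from $F$, choose one meeting $F'$ in the fewest curves. If there are any, (W2) gives a product region $V$ between $Z$ and $F'$.

A component of $F\cap V$ would be incompressible in $V$ and disjoint from $Z$. By (W1) it would be parallel into $F'$, and an innermost such component would cut off a product region between $F$ and $F'$. So $F\cap V=\emptyset$. Pushing $Z$ across $V$ now reduces $Z\cap F'$ and keeps $Z$ off $F$, a contradiction.
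\end{proof}

The next lemma is standard; a smooth version is proved in \cite[\S3]{PYZC}.

\begin{lem}[Compressing away from a level]\label{lem:compress}
Let $P\subset\tE$ be a compact connected oriented surface bounded by one circle $S^1\times\{t\}$. Compress $P$ repeatedly, always keeping the component with boundary, until it is a level $P'$. If $Z$ is any level disjoint from $P$, then $P'$ is isotopic to a level lying on the same side of $Z$ as $P$.
\end{lem}

\begin{proof}
It suffices to move one compressing disc $D$ off $Z$. The circles of $D\cap Z$ bound discs in $Z$. An innermost such disc and a subdisc of $D$ form a sphere, which bounds a ball. The ball misses $P$, because $P$ is connected, misses the sphere and reaches $\bd\tE$. Pushing $D$ across the ball reduces $D\cap Z$ and does not change the isotopy class of the compressed surface. The boundary of $P$ never moves, so the side is preserved.
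\end{proof}

\begin{prop}[The meet]\label{prop:meet}
Any two classes of levels have a greatest lower bound.
\end{prop}

\begin{proof}
Let $x,y$ be incomparable, and choose representatives $F,F'$ meeting in the fewest curves. They bound no product region. Take the frontier of the intersection of their lower sides and push it slightly into that intersection. It has one boundary circle, just below the lower of $\bd F$ and $\bd F'$. Let $P$ be the component containing this circle, and fix a sequence of compressions turning $P$ into a level $P'$. Lemma~\ref{lem:compress}, applied to $F$ and to $F'$, shows that $[P']\le x$ and $[P']\le y$.

Suppose $z\le x$ and $z\le y$. By Lemma~\ref{lem:two}, $z$ has a representative $Z$ disjoint from $F\cup F'$, necessarily below both. If the push-off is small enough, $P$ lies above $Z$. Lemma~\ref{lem:compress} gives $z\le[P']$.
\end{proof}

Let $L(K)$ be the set of classes $x$ of levels with $x\le\tau x$.

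\begin{prop}\label{prop:IS}
The set $L(K)$ is a periodic semilattice. Its elements are the classes of lifts of incompressible Seifert surfaces, and $\IS(K)\cong X(L(K))$.
\end{prop}

\begin{proof}
The set is closed under meets because $\tau$ preserves them, and $x\ne\tau x$ because $K$ is not fibred. It contains the class of every lift $\widetilde S$ of an incompressible Seifert surface. So it is a periodic semilattice.

If $[\widetilde S]<z<\tau[\widetilde S]$, then by Lemma~\ref{lem:two} the class $z$ has a representative between $\widetilde S$ and $\tau\widetilde S$. This representative embeds in $E$. By induction along the sequence of Lemma~\ref{lem:path}, every element of $L(K)$ is the class of a lift. By (W3), the $\tau$-orbits correspond bijectively to the vertices of $\IS(K)$.

Disjoint non-isotopic Seifert surfaces lift to a chain $x_0<\dots<x_r<\tau x_0$. Conversely, given such a chain, represent $x_0$ by a lift $\widetilde S$. Use Lemma~\ref{lem:two} to insert each $x_i$ in turn between the preceding surface and $\tau\widetilde S$. The projections to $E$ are disjoint.
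\end{proof}

\section{Surfaces in good Heegaard diagrams}\label{sec:diagrams}

\subsection{Handle surfaces}

A \emph{diagram} $\cD=(\Sigma,\bal,\bbe)$ consists of a compact connected oriented surface with non-empty boundary and two non-empty finite families of disjoint simple closed curves, crossing each other transversally. Let $M(\cD)$ be $\Sigma\times[-1,1]$ with $2$-handles attached along $\bal\times\{-1\}$ and $\bbe\times\{1\}$. The \emph{suture} $\bd\Sigma\times\{0\}$ divides $\bd M(\cD)$ into a lower part $R_-$ and an upper part $R_+$.

Read upwards from $R_-$, the curves $\alpha\in\bal$ are belt circles of $1$-handles and the curves $\beta\in\bbe$ are attaching circles of $2$-handles. So $M(\cD)$ carries a Morse function and a gradient-like flow, with one critical point for each curve and one flow line from $\alpha$ to $\beta$ for each crossing. We give a curve and its critical point the same name.

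Let $A\subset\bal$ and $B\subset\bbe$, and suppose that every $\alpha$ crossing a member of $B$ lies in $A$. The \emph{handle surface} $F(A,B)$ is obtained from $\Sigma$ by compressing downwards along $\bal\setminus A$ and upwards along $B$. Up to isotopy it is the unique surface transverse to the flow which has exactly the critical points $A\cup B$ below it.

\begin{dfn}
A diagram is \emph{good} if the complement of the curves in $\Sigma$ is connected and every curve carries at least three crossings.
\end{dfn}

For the rest of this section $\cD$ is good and $M=M(\cD)$. All handle surfaces are then connected.

\subsection{The decomposition into balls}

Choose thin annular neighbourhoods $\nu(\alpha)$ and $\nu(\beta)$ of the curves. They overlap in \emph{squares}, one for each crossing. The remaining rectangles of each annulus are its \emph{gaps}. The complement of the curves is connected and contains $\bd\Sigma$. Hence $\Sigma$ is obtained from the union of the annuli by attaching bands, which we attach along the sides of gaps.

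Let $B_\alpha$ be the union of $\nu(\alpha)\times[-1,0]$ with its $2$-handle, and let $B_\beta$ be the union of $\nu(\beta)\times[0,1]$ with its $2$-handle. These are balls. Up to a homeomorphism preserving $R_\pm$, the manifold $M$ is their union, glued along the squares and along one \emph{bigon} for each band. The bigon is the cocore of the band times $[-1,1]$. In particular $M$ is a handlebody. We call the squares and bigons \emph{cutting discs}. They divide $R_\pm$ into discs, which we call \emph{faces}, as follows.

\begin{itemize}
\item The ball $B_\alpha$ is a solid cylinder. Its two end discs are faces of $R_-$. Along its side, squares alternate with gaps, and these gaps are faces of $R_+$.
\item The ball $B_\beta$ is the same with the signs exchanged.
\item A square has its four corners on the suture, two opposite edges in $R_-$, and two in $R_+$.
\item A bigon has its two corners on the suture, one edge in $R_-$, and one in $R_+$.
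\end{itemize}

\begin{lem}[Normal form]\label{lem:normal}
Let $F\subset M$ be a connected incompressible surface whose boundary is the suture. Then $F$ is isotopic to a handle surface $F(A,B)$. Moreover every $\alpha\in A$ crosses a member of $B$, and every $\beta\notin B$ crosses a curve of $\bal\setminus A$.
\end{lem}

\begin{proof}
Remove the circles in which $F$ meets the cutting discs, using incompressibility and irreducibility. Then $F$ meets each bigon in one arc, and each square in two arcs joining its corners. These two arcs are parallel either to the edges in $R_-$ or to the edges in $R_+$. In the second case say that the square is \emph{below} $F$. Let $Q$ be the set of squares below $F$.

A disc in the interior of $F$ whose boundary misses the cutting discs misses them altogether, since every arc of intersection runs to $\bd F$. So $F$ meets each ball in an incompressible surface, that is, in discs. A family of discs in a ball is determined by its boundary. Hence $Q$ determines $F$ up to isotopy.

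Let $A$ be the set of $\alpha$ having some square in $Q$, and let $B$ be the set of $\beta$ having all their squares in $Q$. The surface $F(A,B)$ is defined. It contains the square of each crossing between $\alpha\in A$ and $\beta\notin B$. Push it slightly above such a square if the square is in $Q$, and slightly below otherwise. The squares below $F(A,B)$ are now exactly those of $Q$. Its intersection with each ball is as follows.
\begin{itemize}
\item For $\alpha\notin A$ or $\beta\in B$, it consists of two discs parallel to the ends.
\item For $\alpha\in A$, it is the annulus $\nu(\alpha)$ cut open at its squares in $Q$.
\item For $\beta\notin B$, it is the annulus $\nu(\beta)$ cut open at its squares not in $Q$.
\end{itemize}
By the definitions of $A$ and $B$, each of these annuli is cut at least once. So all the pieces are discs, and $F(A,B)$ is isotopic to $F$.

Finally, suppose that $\alpha\in A$ crosses no member of $B$, or that $\beta\notin B$ crosses only members of $A$. That curve lies on $F(A,B)$, is non-separating there, and bounds a disc on one side. This contradicts incompressibility.
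\end{proof}

An \emph{elevation} of $R_\pm$ is a component of its preimage in the universal cover of $M$.

\begin{lem}[The boundary of $M$]\label{lem:boundary}\leavevmode
\begin{enumerate}
\item The surfaces $R_\pm$ are $\pi_1$-injective in $M$.
\item If $\alpha$ and $\beta$ are joined by three flow lines, then the subgroup $J<\pi_1M$ carried by these lines is not conjugate into $\pi_1R_-$ or $\pi_1R_+$.
\item Suppose that a non-trivial $g\in\pi_1M$ preserves two distinct elevations of $R_-$ or $R_+$. Then they have opposite signs. They are joined by a lift of $c\times[-1,1]$, for a closed curve $c\subset\Sigma$ which misses $\bal\cup\bbe$ and represents $g$.
\end{enumerate}
\end{lem}

\begin{proof}
The manifold $M$ is homotopy equivalent to the graph with a vertex for each ball and an edge for each cutting disc. Likewise $R_\pm$ is homotopy equivalent to the graph with a vertex for each face and an edge for each of its edges on cutting discs.

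(1) A face has at most one edge on each cutting disc in the boundary of its ball. For a gap this holds because the squares at its two ends are distinct. So the inclusion of $R_\pm$ induces a locally injective map of graphs, which is $\pi_1$-injective. Moreover, each elevation embeds as a subtree in the tree dual to the lifted cutting discs.

(2) If $J$ preserved an elevation, the corresponding subtree would contain the minimal subtree of $J$. That minimal subtree leaves a lift of $B_\beta$ through three squares, and likewise a lift of $B_\alpha$. But a face of $R_-$ in $B_\beta$ is a gap, and so is a face of $R_+$ in $B_\alpha$. A gap meets only two squares.

(3) Both subtrees contain the axis of $g$. The two elevations are distinct, so they use different faces in each ball on the axis and different edges of each cutting disc on it.

Suppose both are elevations of $R_-$. A bigon has only one edge in $R_-$, so the axis crosses only squares. It therefore enters and leaves some lift of a ball $B_\beta$ through two squares, and two different gaps are adjacent to both of them. This forces $\beta$ to have only two crossings, a contradiction. The case of $R_+$ is symmetric.

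So the signs differ, and in each ball on the axis one elevation uses a gap and the other an end disc. These two faces abut along one side of the gap. The only cutting discs adjacent to both are the squares at the ends of the gap and the bigons on that side. At a square, the two edges in use share a corner, which is the end of the relevant side in both adjacent balls. Thus the axis is followed by a path along the sides of gaps and through bands. This path projects to the required curve $c$.
\end{proof}

\section{Realisation}\label{sec:real}

Fix an $n\times n$ matrix $m$ in the normal form of Lemma~\ref{lem:tight}, and put $\ell=2\mu+3$.

\subsection{The periodic diagram}

Take annuli with cores $\alpha_{i,s}$ and $\beta_{j,t}$, for $1\le i,j\le n$ and $1\le s,t\le\ell$. We call $s$ and $t$ the \emph{dates} of the curves. Plumb the annuli so that
\begin{equation}\label{eq:cross}
 \alpha_{i,s}\text{ and }\beta_{j,t}\text{ cross three times if }t-s=m_{ij},\text{ and are disjoint otherwise.}
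\end{equation}
Do this by a rule which does not depend on the date. For instance, make all crossings positive, order them by $j$ along each $\alpha_{i,s}$ and by $i$ along each $\beta_{j,t}$, and let the three crossings of a pair be consecutive and in the same order on both curves.

To all the boundary circles of this plumbing attach one connected surface $\Omega$, of genus at least two and with at least one further boundary circle. The result is a surface $\Sigma$ carrying a diagram $\cD$. The diagram is good, because each row and column of $m$ contains a zero.

For $0\le k\le\ell$, let $S_k$ be the handle surface lying above exactly the critical points of date at most $k$. It is defined because $m\ge0$. For $k<l$ let $W_k^l$ be the part of $M(\cD)$ between $S_k$ and $S_l$, and put $W=W_0^1$.

The critical points in $W_k^l$ leave a trace $G_k^l$ on $S_k$, namely the intersection of their descending manifolds with $S_k$. This is an embedded graph. It has two vertices for each curve $\alpha$, and its edges are the arcs into which these curves cut the curves $\beta$. Together with the pairing of its vertices and of their edge ends, it is the attaching data for the handles of $W_k^l$.

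Lowering all dates by one identifies a neighbourhood of $G_1^\ell$ in $S_1$ with a neighbourhood of $G_0^{\ell-1}$ in $S_0$. Let $R_1\subset S_1$ and $R_0\subset S_0$ be the complements of these neighbourhoods. They are connected, and they contain $\Omega$. They have the same Euler characteristic, because $W$ has $n$ handles of each index. So the identification extends to an orientation-preserving homeomorphism
\[
 f\colon S_1\longrightarrow S_0
\]
which is the identity near the boundary. Call any such extension a \emph{gluing}.

Glue the top of $W$ to its bottom by $f$. Fill the boundary tori so that the closed flow lines on them become meridians. This gives a closed oriented manifold $Y$ and a link $K\subset Y$ with Seifert surface $S_0$. Let $\tE$ be the cyclic cover of its exterior obtained by stacking copies of $W$.

\begin{lem}[Windows]\label{lem:window}
For any gluing, the union of $\ell$ consecutive copies of $W$ in $\tE$ is $M(\cD)$, with its handle decomposition.
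\end{lem}

\begin{proof}
Let $2\le k\le\ell$. The map $f$ carries the attaching data $G_1^k$ to $G_0^{k-1}$, so it extends to an isomorphism $W_1^k\to W_0^{k-1}$. Hence $W\cup_fW_0^{k-1}\cong W_0^k$, by a map which is the identity on $S_0$. Now use induction on $k$.
\end{proof}

So $\tE$ has critical points $\alpha_{i,s}$ and $\beta_{j,t}$ for all $s,t\in\Z$, and $\tau$ raises dates by one. The flow lines joining two of them with $t-s<\ell$ are given by \eqref{eq:cross}.

\subsection{Reading off the complex}

\begin{prop}\label{prop:read}
Suppose that $Y=S^3$ and that $K$ is a knot. Then $K$ is not fibred and $L(K)\cong T(m)$. The Seifert surface $F_b$ corresponding to the tight pair $(a,b)$ has genus
\begin{equation}\label{eq:genus}
 g(F_b)=g(S_0)+\sum_ia_i-\sum_jb_j .
\end{equation}
\end{prop}

\begin{proof}
Let $(a,b)$ be an admissible pair whose coordinates lie in an interval of length $\ell$. By Lemma~\ref{lem:window} there is a handle surface $F(a,b)\subset\tE$ lying above exactly the critical points $\alpha_{i,s}$ with $s\le a_i$ and $\beta_{j,t}$ with $t\le b_j$. Its isotopy class depends only on $(a,b)$, and $\tau F(a,b)$ is isotopic to $F(a+\one,b+\one)$. For a tight pair write $F_b=F(a,b)$. Counting handles gives \eqref{eq:genus}.

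\emph{Step 1: the surfaces are incompressible.} By Lemma~\ref{lem:tight}, $F_b$ and $F_{b+\one}$ lie in one window. The region between them is $M(\cD_b)$, where $\cD_b$ is a diagram on $F(a+\one,b)$ with curves
\[
 \alpha_i=\alpha_{i,\,a_i+1},\qquad \beta_j=\beta_{j,\,b_j+1}.
\]
It is obtained from $\cD$ by compressing along some curves and forgetting others, so the complement of its curves is connected. By \eqref{eq:cross}, $\alpha_i$ and $\beta_j$ cross three times if $b_j=a_i+m_{ij}$, and are disjoint otherwise. Tightness therefore says that $\cD_b$ is good.

The surfaces $F_{b+k\one}$, $k\in\Z$, cut $\tE$ into copies of $M(\cD_b)$. By Lemma~\ref{lem:boundary}(1) they are all incompressible. In particular $K$ is non-trivial. So $\Phi(b)=[F_b]$ defines an equivariant map from $T(m)$ to the classes $x$ of levels with $x\le\tau x$. If $b\le b'\le b+\one$, then $F_{b'}$ is a handle surface of $\cD_b$, so $\Phi(b)\le\Phi(b')$. By Lemma~\ref{lem:path}, $\Phi$ preserves the order.

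\emph{Step 2: $\Phi$ reflects the order.} Let $(a,b)$ and $(a',b')$ be tight, with $\Phi(b')\le\Phi(b)$. Suppose that $b'_j>b_j$ for some $j$. Choose $i$ with $b_j=a_i+m_{ij}$. Then $a'_i\ge b'_j-m_{ij}>a_i$. So the critical points $\alpha_i$ and $\beta_j$ of $\cD_b$ both lie below $F_{b'}$, and so do the three flow lines joining them. Let $J$ be the subgroup carried by these lines. Since $\Phi(b')\le\Phi(b)$, it is conjugate into the fundamental group of the lower side of $F_b$.

Consider the Bass--Serre tree of $\tE$ cut along $F_b$ and $F_{b+\one}$. The group $J$ fixes a vertex corresponding to $M(\cD_b)$, and also a vertex corresponding to the lower side of $F_b$. It therefore fixes an edge at the first vertex. Thus $J$ is conjugate in $\pi_1M(\cD_b)$ into $\pi_1R_-$ or $\pi_1R_+$, contradicting Lemma~\ref{lem:boundary}(2). Hence $b'\le b$.

In particular $\Phi(b+\one)\ne\Phi(b)$. So $K$ is not fibred, and \S\ref{sec:meet} applies.

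\emph{Step 3: $\Phi$ is onto $L(K)$.} By Lemma~\ref{lem:path}, it suffices to show that every $z$ with $\Phi(b)<z<\tau\Phi(b)$ is in the image. By Lemma~\ref{lem:two}, $z$ has a representative in $M(\cD_b)$. By Lemma~\ref{lem:normal}, this is a handle surface $F(A,B)=F(a',b')$, where $a'$ and $b'$ exceed $a$ and $b$ by the indicator vectors of $A$ and $B$. The pair $(a',b')$ is admissible.

If $\alpha_i$ and $\beta_j$ cross and lie on the same side of this surface, then $b'_j=a'_i+m_{ij}$. Every curve of $\cD_b$ has such a partner. For $\alpha_i\in A$ and for $\beta_j\notin B$ this is the last sentence of Lemma~\ref{lem:normal}. For $\alpha_i\notin A$ and for $\beta_j\in B$, any curve crossing it will do. So $(a',b')$ is tight and $z=\Phi(b')$.
\end{proof}

\subsection{Making the ambient manifold the three-sphere}

By (H1), plumbing a Hopf band along an arc in $R_0$ with ends on $\bd S_0$ replaces $(\Omega,f)$ by another pair of the same kind and does not change $Y$. Composing $f$ with a Dehn twist supported in $R_0$ gives another gluing.

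\begin{lem}\label{lem:sphere}
The surface $\Omega$ and the gluing $f$ can be chosen so that $Y=S^3$ and $K$ has two components.
\end{lem}

\begin{proof}
Start with any choice, and let $\Gamma\subset Y$ be a framed link on which surgery gives $S^3$. We are free to isotope $\Gamma$ in $Y$, and in doing so it may cross $K$.

\emph{Step 1: moving $\Gamma$ into a collar of $R_0$.} Follow the descending manifold of each critical point in $Y$ downwards until it meets $S_0$ for the $\ell$th time. Let $Z$ be the union of these pieces. It is a $2$-complex which meets $S_0$ in $G_0^\ell$ and continues downwards from $S_0$ only along $G_0^{\ell-1}$.

In general position, $\Gamma$ meets $Z$ in finitely many points, each on the descending disc of a point of index $2$, and none on a flow line coming from a point of index $1$. The flow line through such a point runs down to a free edge of $Z$. A finger move along that line removes the intersection point and creates no other. So we may assume $\Gamma\cap Z=\emptyset$.

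The surface $S_0\setminus G_0^\ell$ is connected and contains $\bd S_0$. Push each point of $\Gamma\cap S_0$ along it and across $K$. Now $\Gamma$ misses $Z\cup S_0\cup K$. The upward flow carries the complement of this set to $S_0\setminus G_0^{\ell-1}$, and so isotopes $\Gamma$ into a collar of $R_0$.

\emph{Step 2: placing $\Gamma$ on the surface.} Draw $\Gamma$ as a diagram on $R_0$, so that it lies on the surface apart from short overpasses. We may cut a thin slit into $R_0$ from $\bd S_0$; this is an isotopy of the Seifert surface. Whenever the advancing slit has just crossed a strand of $\Gamma$, bridge it along that strand by a band with one full twist. This is a Hopf plumbing along the boundary-parallel arc around the tip of the slit. It keeps the strand on the surface, leaves $\Gamma$ unchanged, and alters the surface framing of the strand by $\pm1$, with whichever sign we choose.

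Since $R_0$ is connected, we can in this way bring the boundary of the Seifert surface to both ends of every overpass, and next to every component of $\Gamma$. Then plumb a Hopf band along the arc beneath each overpass, on the same side as the overpass, and let the overpass run along the new band. Now $\Gamma$ lies on the enlarged surface $R_0$. Further slits across single strands make the surgery framing of each component differ by $\pm1$ from its surface framing.

\emph{Step 3.} By (H2), the surgery composes $f$ with Dehn twists supported in $R_0$. So we obtain a gluing with $Y=S^3$. Plumbing along an arc which joins two components of $K$ lowers their number by one, and plumbing along a boundary-parallel arc raises it by one. Hence we can arrange that there are two.
\end{proof}

\subsection{Making the knot hyperbolic}

Write $i(\cdot,\cdot)$ for geometric intersection number.

\begin{lem}[A long plumbing arc]\label{lem:twist}
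Let $R$ be a compact connected oriented surface of genus at least two, with two distinguished boundary circles $K_1,K_2$. Let each of $p,q$ be a non-separating simple closed curve or proper arc in $R$, disjoint from $K_1\cup K_2$. There is an arc $\delta$ from $K_1$ to $K_2$ with the following property. Let $R'$ be $R$ with a band added at the ends of $\delta$, and let $\gamma$ be as in \textup{(H1)}. Then every essential simple closed curve $c\subset R'$ with
\[
 i(c,p)=0\qquad\text{and}\qquad i(t_\gamma c,q)=0
\]
is parallel to a boundary component of $R'$.
\end{lem}

\begin{proof}
Choose a simple closed curve $u\subset R$ which crosses $p$ and $q$ essentially, and such that the complementary regions of $u\cup p$ are discs and peripheral annuli. Choose an arc $\delta_0$ from $K_1$ to $K_2$ crossing $u$ essentially. Put $\delta=t_u^k\delta_0$ with $k$ large. Then $i(\gamma,q)\to\infty$ as $k\to\infty$. The standard inequality for Dehn twists \cite[Proposition~3.4]{FM}, applied after doubling if $q$ is an arc, gives
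\begin{equation}\label{eq:twist}
 i(c,\gamma)\,i(\gamma,q)\le i(c,q).
\end{equation}

Suppose that $i(c,u)=0$. In $R'$, the band joins the peripheral annuli of $K_1$ and $K_2$ into a pair of pants. So $c$ is parallel to a boundary component of $R'$, or to one of the old curves $K_1,K_2$. In the latter case $i(c,\gamma)=1$ and $i(c,q)=0$, contrary to \eqref{eq:twist}.

Suppose that $i(c,u)>0$. Homotope $q$ into the graph $u\cup p$, apart from end segments each crossing one disc or annulus. As $c$ misses $p$, this gives $i(c,q)\le C\,i(c,u)$, with $C$ independent of $c$ and $k$. Next, fix a hyperbolic metric on $R'$ and use geodesic representatives. For large $k$, the curve $\gamma$ spirals several times around $u$, crossing $p$ on each turn. So $u$ is homotopic to the union of an embedded subarc of $\gamma$ and a subarc of $p$. Hence $i(c,u)\le i(c,\gamma)$. With \eqref{eq:twist} this gives $i(\gamma,q)\le C$, which is false for large $k$.
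\end{proof}

\begin{prop}\label{prop:hyp}
The surface $\Omega$ and the gluing can be chosen so that $K$ is a hyperbolic knot in $S^3$.
\end{prop}

\begin{proof}
Take $(\Omega,f)$ from Lemma~\ref{lem:sphere}. We regard $\Omega$ as a subsurface of both $R_0$ and $R_1$. The ascending manifolds of the critical points of date $1$ meet $R_1$ in a graph $P$. The descending manifolds of those of date $\ell$ meet $R_0$ in a graph $Q$. The complement of a neighbourhood of either graph is $\Omega$. Neither graph has a free end, since every curve has at least three crossings with curves of its own date. So $P$ contains a simple closed curve or proper arc $p$, and $Q$ contains one, $q$. Both are non-separating because $\Omega$ is connected.

Apply Lemma~\ref{lem:twist} to $R_0$, $f(p)$ and $q$, and plumb along the resulting arc. We keep the same names for the enlarged surfaces, and write $h=t_\gamma f$ for the new gluing. Now $K$ is a knot in $S^3$. It is not fibred, by Proposition~\ref{prop:read}, so it is neither trivial nor a torus knot. By Thurston's theorem \cite{Thu}, it remains to show that any incompressible torus in its exterior is boundary-parallel.

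The pair $(0,0)$ is tight, so $S_0=F_0$ is incompressible and $W=M(\cD_0)$ comes from a good diagram. Isotope the torus to meet $S_0$ minimally. Since $W$ is a handlebody, the torus does meet $S_0$, and it is cut into essential annuli in $W$. By Lemma~\ref{lem:boundary}(3), each of these runs from $S_0$ to $S_1$. Following them around the torus gives a periodic sequence of simple closed curves $c_r\subset S_0$, $r\in\Z$, with $c_r$ joined to $h^{-1}(c_{r+1})$ by an annulus in $W$.

Any $\ell$ consecutive annuli form an annulus in $M(\cD)$, by Lemma~\ref{lem:window}. Lemma~\ref{lem:boundary}(3) for $\cD$ shows that each $c_r$ can be isotoped into $\Omega$; assume this done. The same statement for $\cD_0$ shows that the other end of its annulus in $W$ is isotopic to the copy of $c_r$ in $S_1$. Thus $h(c_r)$ is isotopic to $c_{r+1}$ in $S_0$. The isotopy can be made in $R_0$, since the complement of $R_0$ has no disc or annulus components.

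The curve $f(c_r)$ misses $f(p)$, and $t_\gamma f(c_r)$ is isotopic to $c_{r+1}$, which misses $q$. By Lemma~\ref{lem:twist}, $c_r$ is boundary-parallel in $R_1$, and $c_{r+1}$ is boundary-parallel in $R_0$. If these curves are parallel to $\bd S_0$, then the torus is boundary-parallel, as required.

Suppose not. The annulus between $c_r$ and $\bd R_1$ contains no part of $P$. Otherwise it would contain a cycle or a proper arc of $P$, and this would disconnect $\Omega$. In the same way, the annulus between $c_{r+1}$ and $\bd R_0$ contains no part of $Q$. So each $c_r$ is parallel in $\Omega$ to a boundary circle $e_r$ of the plumbing of annuli, which is unique because $\Omega$ is not an annulus. Moreover $e_{r+1}=h(e_r)$, and $h$ lowers by one the dates of the curves along which $e_r$ runs. This cannot continue for all $r$.
\end{proof}

\section{The classification, and what the method reaches}\label{sec:appl}

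\subsection{Proofs of Theorems A and B}

\begin{proof}[Proof of Theorem A]
If $K$ is trivial or fibred, then $\IS(K)$ is a point, which is $X(m)$ for a $1\times1$ matrix. Otherwise combine Propositions~\ref{prop:IS} and~\ref{prop:hull}.
\end{proof}

\begin{proof}[Proof of Theorem B]
Clearly (2) implies (1). Theorem~A, applied to the set of all vertices, shows that (1) implies (3). Given a matrix $m$, put it in the normal form of Lemma~\ref{lem:tight} and let $K$ be the hyperbolic knot of Proposition~\ref{prop:hyp}. Then $L(K)\cong T(m)$ by Proposition~\ref{prop:read}, and $\IS(K)\cong X(m)$ by Proposition~\ref{prop:IS}. So (3) implies (2).
\end{proof}

\subsection{Links and trees: proof of Theorem C}

\begin{proof}
(1) If $K$ is trivial or fibred the link is empty, which is the case of the two-element lattice. Otherwise the link of a vertex is the order complex of an open interval $(x,\tau x)$ in $L(K)$. If this is finite, then the closed interval is a finite poset with meets and a greatest element, hence a lattice.

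Conversely, let $\Lambda$ be a finite lattice; we may assume it has at least two elements. Index the rows of $m$ by $i\in\Lambda$ and the columns by $j\in\Lambda\setminus\{\min\Lambda\}$. Put $m_{ij}=1$ if $j\le i$, and $m_{ij}=0$ otherwise. The rows form a copy of $\Lambda$ which is closed under minima and contains $0$ and $\one$.

Suppose that $b\in T(m)$ arises from $a$ and satisfies $0\le b\le\one$. If some $a_i<0$, then $b=0$. Otherwise $b$ is the minimum of $\one$ and of the rows with $a_i=0$, so $b$ is a row. Hence the interval $[0,\one]$ of $T(m)$ is $\Lambda$, and Theorem~B applies. For a barycentric subdivision, take $\Lambda$ to be the face poset with a least and a greatest element added.

(2) A contractible graph is a tree. Conversely, take a finite tree with metric $d$ and base vertex $v_0$. Let $L$ be the set of pairs $(v,k)$, with $v$ a vertex and $k\equiv d(v,v_0)\pmod2$. Put
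\[
 (v,k)\le(w,l)\iff d(v,w)\le l-k,\qquad\tau(v,k)=(v,k+2).
\]
If $(v,k)$ and $(w,l)$ are incomparable, the geodesic from $v$ to $w$ contains a vertex $u$ with $k-d(u,v)=l-d(u,w)$. Call this number $e$. For any vertex $z$, the geodesic from $z$ to $v$ or the one from $z$ to $w$ passes through $u$. It follows that $(u,e)$ is the meet. So $L$ is a periodic semilattice with finitely many orbits, and $X(L)$ is the given tree. By Proposition~\ref{prop:hull} it is a tropical polytope, and Theorem~B applies.
\end{proof}

\subsection{Neighbours of smaller genus: proof of Theorem D}

\begin{proof}
Banks \cite{BanInf} constructed a knot $K_1$ for which $\MS(K_1)$ is not locally finite. So $K_1$ has a minimal genus Seifert surface $U$, and pairwise non-isotopic minimal genus Seifert surfaces $U_1,U_2,\dots$, each disjoint from $U$.

Let $K_2$ be the knot of \S\ref{sec:real} for the $3\times3$ identity matrix. The pairs $(a,b)=(0,0)$ and $\bigl((0,1,1),(1,0,0)\bigr)$ are tight and give adjacent vertices. By \eqref{eq:genus}, they are represented by disjoint incompressible surfaces $V$ and $V'$ with $g(V')=g(V)+1$.

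Put $K=K_1\#K_2$. The boundary sums $U\natural V'$ and $U_r\natural V$ are incompressible Seifert surfaces for $K$. Each $U_r\natural V$ can be taken disjoint from $U\natural V'$, and its genus is smaller by one.

It remains to see that the $U_r\natural V$ are distinct. Abelianising the group of $K_2$ defines a retraction from the group of $K$ onto that of $K_1$. It kills $\pi_1V$ and maps $\pi_1(U_r\natural V)$ onto $\pi_1U_r$, taking boundary to boundary. An isotopy from $U_r\natural V$ to $U_s\natural V$ would therefore conjugate $\pi_1U_r$ to $\pi_1U_s$ in the group of $K_1$, preserving the boundary class. Then $U_r$ and $U_s$ would be properly homotopic, and so isotopic by (W3).
\end{proof}

\subsection{Where the method stops}

Theorem~A holds for every knot, but the construction of \S\ref{sec:real} produces only finite complexes. Lemma~\ref{lem:normal} needs a good diagram for the complement of each surface, and Lemma~\ref{lem:window} supplies one only for surfaces lying in a window of fixed length. The known knots with infinitely many incompressible Seifert surfaces are therefore covered by Theorem~A but not by a converse. We also make no claim about the size of the knots in Theorem~B, whose genus depends on the surgery link chosen in Lemma~\ref{lem:sphere}.

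\begin{thebibliography}{99}

\bibitem{AZ} I.~Agol and Y.~Zhang, \emph{Guts in sutured decompositions and the Thurston norm}, \texttt{arXiv:2203.12095}.

\bibitem{BanInf} J.~E. Banks, \emph{On links with locally infinite Kakimizu complexes}, Algebr. Geom. Topol. \textbf{11} (2011), 1445--1454.

\bibitem{BanAlt} J.~E. Banks, \emph{Minimal genus Seifert surfaces for alternating links}, \texttt{arXiv:1106.3180}. This proves results announced by Hirasawa and Sakuma.

\bibitem{BanSum} J.~E. Banks, \emph{The Kakimizu complex of a connected sum of links}, Trans. Amer. Math. Soc. \textbf{365} (2013), 6017--6036.

\bibitem{CG} A.~J. Casson and C.~McA. Gordon, \emph{Reducing Heegaard splittings}, Topology Appl. \textbf{27} (1987), 275--283.

\bibitem{CH} V.~Colin and K.~Honda, \emph{Stabilizing the monodromy of an open book decomposition}, Geom. Dedicata \textbf{132} (2008), 95--103.

\bibitem{DS} M.~Develin and B.~Sturmfels, \emph{Tropical convexity}, Doc. Math. \textbf{9} (2004), 1--27.

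\bibitem{FM} B.~Farb and D.~Margalit, \emph{A Primer on Mapping Class Groups}, Princeton University Press, 2012.

\bibitem{Gab} D.~Gabai, \emph{The Murasugi sum is a natural geometric operation}, Contemp. Math. \textbf{20} (1983), 131--143.

\bibitem{GW} B.~Ganter and R.~Wille, \emph{Formal Concept Analysis: Mathematical Foundations}, Springer, 1999.

\bibitem{Hae} T.~Haettel, \emph{A link condition for simplicial complexes, and CUB spaces}, \texttt{arXiv:2211.07857}.

\bibitem{Har} J.~Harer, \emph{How to construct all fibered knots and links}, Topology \textbf{21} (1982), 263--280.

\bibitem{HT} A.~Hatcher and W.~Thurston, \emph{Incompressible surfaces in $2$-bridge knot complements}, Invent. Math. \textbf{79} (1985), 225--246.

\bibitem{JSY} M.~Joswig, B.~Sturmfels and J.~Yu, \emph{Affine buildings and tropical convexity}, Albanian J. Math. \textbf{1} (2007), 187--211. Our tropical polytopes are called tropical lattice polytopes there.

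\bibitem{Kak92} O.~Kakimizu, \emph{Finding disjoint incompressible spanning surfaces for a link}, Hiroshima Math. J. \textbf{22} (1992), 225--236.

\bibitem{Kak05} O.~Kakimizu, \emph{Classification of the incompressible spanning surfaces for prime knots of $10$ or less crossings}, Hiroshima Math. J. \textbf{35} (2005), 47--92.

\bibitem{Kob} T.~Kobayashi, \emph{Uniqueness of minimal genus Seifert surfaces for links}, Topology Appl. \textbf{33} (1989), 265--279.

\bibitem{Lic} W.~B.~R. Lickorish, \emph{A representation of orientable combinatorial $3$-manifolds}, Ann. of Math. (2) \textbf{76} (1962), 531--540.

\bibitem{MG} F.~Manjarrez-Guti\'errez, \emph{Circular thin position for knots in $S^3$}, Algebr. Geom. Topol. \textbf{9} (2009), 429--454.

\bibitem{Mil} J.~Milnor, \emph{Infinite cyclic coverings}, in: Conference on the Topology of Manifolds, Prindle, Weber \& Schmidt, 1968, 115--133.

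\bibitem{Oza} M.~Ozawa, \emph{Essential state surfaces for knots and links}, J. Aust. Math. Soc. \textbf{91} (2011), 391--404.

\bibitem{PYZC} G.~Pan, C.~You, J.~Zhou and Y.~Chen, \emph{Exchange complexes and contractibility of the complex of incompressible Seifert surfaces}, \texttt{arXiv:2609.09224}.

\bibitem{PS12} P.~Przytycki and J.~Schultens, \emph{Contractibility of the Kakimizu complex and symmetric Seifert surfaces}, Trans. Amer. Math. Soc. \textbf{364} (2012), 1489--1508.

\bibitem{Sak94} M.~Sakuma, \emph{Minimal genus Seifert surfaces for special arborescent links}, Osaka J. Math. \textbf{31} (1994), 861--905.

\bibitem{Sta} J.~Stallings, \emph{On fibering certain $3$-manifolds}, in: Topology of $3$-Manifolds and Related Topics, Prentice-Hall, 1962, 95--100.

\bibitem{Thu} W.~P. Thurston, \emph{Three-dimensional manifolds, Kleinian groups and hyperbolic geometry}, Bull. Amer. Math. Soc. (N.S.) \textbf{6} (1982), 357--381.

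\bibitem{VS} L.~G. Valdez-S\'anchez, \emph{The Kakimizu complex for genus one hyperbolic knots in the $3$-sphere}, \texttt{arXiv:2311.09421}.

\bibitem{Wal} F.~Waldhausen, \emph{On irreducible $3$-manifolds which are sufficiently large}, Ann. of Math. (2) \textbf{87} (1968), 56--88.

\bibitem{Wil} R.~T. Wilson, \emph{Knots with infinitely many incompressible Seifert surfaces}, J. Knot Theory Ramifications \textbf{17} (2008), 537--551.

\end{thebibliography}
\end{document}
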